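\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\full}{\text{full}}
\newcommand{\cut}{\text{cut}}
\newcommand{\rf}{\text{ref}}
\newcommand{\hard}{\text{hard}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{\textbf{Exact Fluctuation Corrections for Jet Fragmentation\\
    Function Moments in Heavy Ion Collisions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Background fluctuations in heavy-ion collisions bias both the momentum
  and the particle content of jets that pass a cut. For fragmentation
  function moments this has been corrected either to first order, with an
  assumed jet spectrum, or by regularised unfolding.
  We derive a correction that is exact for any jet spectrum, any
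  fragmentation pattern and any cut on the contaminated event. It returns
  the true moments of the selected jets, normalised to their true $p_t$.
  For a background of independently emitted particles it needs only a
  reference region of the same event. A second form covers clustered and
  Gaussian backgrounds of known distribution.
  No deconvolution is involved, and we bound the variance explicitly, even
  for sharp cuts. We also show that a comparable precision cannot in
  general be reached directly in the momentum fraction $z$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The way a jet's momentum is shared among its hadrons, its fragmentation
function (FF), records how the jet has interacted with the medium formed in
a heavy-ion collision. To measure it one has to remove a background of
order $100\GeV$ per jet. The average can be subtracted using jet
areas~\cite{subtraction}. The fluctuations are harder to deal with, because
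a cut on a falling spectrum favours jets that sit on an upward fluctuation.
Such jets contain too many soft particles, and their $p_t$ is
overestimated.

Cacciari, Quiroga-Arias, Salam and Soyez~\cite{CQSS} proposed to measure
moments of the FF, and gave an analytical correction for both effects (see
also the review~\cite{Soyez}). It is of first order in the fluctuations,
takes them to be Gaussian, and needs the slope of the true jet spectrum,
approximated as an exponential. They left the systematic improvement of the
correction open, and noted that it is difficult to combine with methods
that reduce the noise on the jet $p_t$. Such methods have since been
developed much further~\cite{Haake,Mengel}.

Experiments have mostly relied on simulation.
CMS~\cite{CMS} reweights the tracks of a background cone by a Monte Carlo
factor. ATLAS~\cite{ATLAS} uses a factor obtained from embedded jets,
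followed by a two-dimensional Bayesian unfolding~\cite{DAgostini} whose
prior dependence and non-closure enter the systematic uncertainty.
OmniFold~\cite{OmniFold} and Moment Unfolding~\cite{MomentUnfolding} remove
the need for binning, but still reweight a simulated sample of jets.
Subtracted cumulants~\cite{Chien} cancel additive contamination without
simulation, and leave the migration in $p_t$ to the area method.

In this article we show that, for moments, the correction can be carried
out exactly and with no model of the jets. The reason is that $1/p_t^N$ is
a positive superposition of exponentials $e^{-tp_t}$. Such an exponential
suppresses every particle in the jet, and the suppression of the background
can be undone by moving particles into the jet from a reference region,
with positive weights. This restores the entire distribution of the
background, so it works in the presence of any cut. The resulting
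prescription is Eq.~(\ref{eq:main}), and its variance is bounded in
Eq.~(\ref{eq:varbound}).

The closest ideas that we know of come from empirical Bayes statistics,
where averages over an unobserved signal are expressed through the observed
distribution~\cite{Robbins,Efron,Raphan,Torres}. In particular, our formula
for a purely Gaussian background is an application of the known posterior
generating function~\cite{Efron}. We also use standard properties of
Poisson processes~\cite{LastPenrose} and of infinitely divisible
distributions~\cite{Steutel}. To our knowledge, the in-situ correction for
an arbitrary cut, its variance bound and the particle-level comparison with
$z$ space are new. All results are analytical; we report no simulations.

\section{Laplace representation of the moments}\label{sec:rep}

Let $k_i$ be the transverse momentum of particle $i$. We set $h_i=k_i^N$
for the hadrons that are counted in the FF (all, charged, or of one
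species) and $h_i=0$ for the others. The true momentum and the true moment
of a jet are
\begin{equation}
  p=\sum_{i\in\hard}k_i\,,\qquad
  M_N^{\text{jet}}=\frac{s_N}{p^N}\,,\qquad
  s_N=\sum_{i\in\hard}h_i\,,
\end{equation}
where the sums exclude the background. The same sums over all the particles
in the jet will be called $p_\full$ and $s_{N,\full}$.

For $N>0$ we use
\begin{equation}
  \label{eq:laplace}
  \frac{1}{\Gamma(N)}\int_0^T dt\,t^{N-1}e^{-tp}=\frac{\gamma_N(Tp)}{p^N}\,,
\end{equation}
where $\gamma_N$ is the normalised incomplete gamma function. For
$T=\infty$ one has $\gamma_N=1$. A finite $T$ protects against fake jets,
for which $p$ is close to zero, and its effect on genuine jets is known and
exponentially small. For integer $N$,
$1-\gamma_N(x)=e^{-x}\sum_{j<N}x^j/j!$, which is below $0.15\%$ for
$N\le6$, $T=0.2\GeV^{-1}$ and $p\ge80\GeV$. For $N=0$ no integral is
needed and one sets $t=0$.

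The selection of a jet is described by a function $F(E)$ of the observed
event $E$, with $0\le F\le1$. The usual choice is
$F=\Theta(S_1-p_\cut)$, where $S_1=p_\full-\rho A$ is the subtracted
momentum, $\rho$ the background $p_t$ density and $A$ the jet area. The
quantity that we shall determine is the true moment of the selected jets,
\begin{equation}
  \label{eq:target}
  M_N[F]=\frac{\av{F\,s_N/p^N}}{\av{F}}\,.
\end{equation}
This is also what the correction of Ref.~\cite{CQSS} approximates, before
the slow dependence of the moments on $p$ is neglected. We return to that
dependence in section~\ref{sec:truept}.

\section{Background model}\label{sec:model}

We take the jet to be a fixed region in rapidity and azimuth. We also
choose a disjoint reference region, assumed free of hard particles, and a
map that sends each of its points to an image in the jet. The simplest
example is a set of $K$ copies of the jet cone, each mapped by a
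translation.

A background particle in either region can be described by a label and a
binary variable. The label consists of its $k$, its species and a point of
the reference region. The binary variable says whether the particle is at
that point or at its image. Let $\cC$ stand for the list of all labels,
together with the hard event and everything outside the two regions. Our
assumption is one of \emph{independent emission}: given $\cC$, the binary
variables are independent, and
\begin{equation}
  \label{eq:odds}
  \frac{\text{Prob}(b\text{ is in the jet})}
       {\text{Prob}(b\text{ is in the reference region})}=\alpha_b\,,
\end{equation}
with $\alpha_b$ a known function of the label. For $K$ equivalent cones,
$\alpha_b=1/K$.

Nothing is assumed about the distribution of $\cC$. The multiplicity and
the momentum spectrum of the background are therefore arbitrary. They may
change from event to event and be correlated with the hard jet. Any Poisson
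background with a random intensity qualifies, provided the ratio of the
intensities in the two regions is known. Flow can be included in
$\alpha_b$, and for a boost-invariant background it drops out if the cones
are displaced only in rapidity. Short-range clustering, as from resonances
or minijets, is not covered by this assumption and will be treated in
section~\ref{sec:clusters}.

\section{Impact of fluctuations beyond first order}\label{sec:first}

It is useful to see first how much the existing correction leaves behind.
Let $S_1=p+q$ and $S_N=s_N+Q_N$ be the subtracted momentum and numerator,
where $q$ and $Q_N$ are the background fluctuations. We write
$V=\av{q^2}=\sigma^2A$ and $C_N=\av{qQ_N}$. For Gaussian fluctuations and a
spectrum proportional to $e^{-p/\mu}$, the result of Ref.~\cite{CQSS} is
\begin{equation}
  \label{eq:old}
  M_N^{\text{sub,imp}}=\frac{S_N}{S_1^N}\left(1+\frac{NV}{\mu S_1}\right)
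  -\frac{C_N}{\mu S_1^N}\,.
\end{equation}

Suppose that this model is exactly true, and that the true moment $M_N$
does not depend on $p$. At fixed $S_1$, $q$ is then Gaussian with mean
$\bar q=V/\mu$ and variance $V$, apart from a negligible tail at $q>S_1$.
Since $\av{S_N}=M_N\av{(S_1-q)^N}+C_N/\mu$, we have
\begin{equation}
  \label{eq:oldbias}
  \av{M_N^{\text{sub,imp}}}=b_N M_N+\frac{N\bar q\,C_N}{\mu S_1^{N+1}}\,,
  \qquad
  b_N=\left(1+\frac{N\bar q}{S_1}\right)
  \av{\left(1-\frac{q}{S_1}\right)^{N}}.
\end{equation}
For integer $N$ the average is a polynomial. With $A=0.5$ and the values of
$\sigma=18\GeV$ and $\mu$ quoted in Ref.~\cite{CQSS}, it gives
\begin{center}
  \begin{tabular}{cc|ccc}
    $S_1$ [GeV] & $\mu$ [GeV] & $b_2$ & $b_4$ & $b_6$\\ \hline
    100 & 16 & 0.99 & 1.03 & 1.12\\
    200 & 28 & 1.00 & 1.02 & 1.05
  \end{tabular}
\end{center}
The residual bias thus reaches $12\%$ at $N=6$, in the range of $N$ that
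relates hadron and jet spectra. Any error on $\mu$, which is itself
affected by quenching, comes on top of this, as does the non-Gaussian tail
of the measured fluctuations~\cite{ALICE}.

\section{Exact background-subtracted moments}\label{sec:exact}

\subsection{In-situ correction}\label{sec:insitu}

For a set $J$ of reference particles, let $E^J$ be the event obtained by
moving them to their images in the jet. Give each particle a weight $x_i$
that depends on its momentum, its species and, if desired, its position in
the jet (for a reference particle, that of its image). We define
\begin{equation}
  \label{eq:Z}
  Z[x]=\Big(\prod_{i\in\text{jet}}x_i\Big)
  \sum_{J\subseteq\rf}\Big(\prod_{j\in J}\alpha_j(1-x_j)\Big)F(E^J)\,.
\end{equation}
The first product runs over all the particles observed in the jet, so $Z$
can be computed from data. Its average at fixed $\cC$ is
\begin{equation}
  \label{eq:identity}
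  \av{Z[x]}_\cC=\av{F}_\cC\prod_{i\in\hard}x_i\,.
\end{equation}

To prove this, note that at fixed $\cC$ an event is specified by the set
$I$ of background particles that lie in the jet. By Eq.~(\ref{eq:odds}) its
probability is $\prod_{b\in I}\alpha_b/\mathcal N$, with
$\mathcal N=\prod_b(1+\alpha_b)$. Moving $J$ turns $I$ into $U=I\cup J$.
The hard particles supply the product on the right of
Eq.~(\ref{eq:identity}), and what remains is
\begin{align}
  &\frac1{\mathcal N}\sum_{I\cap J=\emptyset}F(I\cup J)
  \prod_{b\in I}\alpha_bx_b\prod_{b\in J}\alpha_b(1-x_b)
  \nonumber\\
  &\qquad=\frac1{\mathcal N}\sum_UF(U)\prod_{b\in U}
  \big[\alpha_bx_b+\alpha_b(1-x_b)\big]
  =\frac1{\mathcal N}\sum_UF(U)\prod_{b\in U}\alpha_b=\av{F}_\cC\,,
\end{align}
as required. No property of $F$ has been used.

We now choose $x_i=\exp(-tk_i-\epsilon h_i)$, for which the hard product is
$e^{-tp-\epsilon s_N}$, and introduce
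\begin{equation}
  \label{eq:defs}
  u_j=1-e^{-tk_j}\,,\qquad
  W(t)=e^{-tp_\full}\prod_{j\in\rf}(1+\alpha_ju_j)\,,\qquad
  \beta_j=\frac{\alpha_jh_j(1-u_j)}{1+\alpha_ju_j}\,.
\end{equation}
At $\epsilon=0$ every weight in Eq.~(\ref{eq:Z}) is non-negative. The sum
can then be written as $Z(t)=W(t)\av{F(E^J)}_J$, where $J$ is a random set
that contains each reference particle independently with probability
$\alpha_ju_j/(1+\alpha_ju_j)$.

The numerator of the moment is generated by $-\partial_\epsilon$ at
$\epsilon=0$. Acting on the first product in Eq.~(\ref{eq:Z}), it gives
$s_{N,\full}$. Acting on the factor for particle $j$, it replaces
$\alpha_ju_j$ by $-\alpha_jh_j(1-u_j)$ in those terms in which $j$ is
moved. Hence
\begin{equation}
  \label{eq:Y}
  Y_N(t)=W(t)\,\Big\langle s_{N,\full}\,F(E^J)
  -\sum_{j\in\rf}\beta_j\,F(E^{J\cup\{j\}})\Big\rangle_J
\end{equation}
has average $s_Ne^{-tp}\av{F}_\cC$. With Eq.~(\ref{eq:laplace}) we arrive
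at our main result:
\begin{equation}
  \label{eq:main}
  \boxed{\;
  \hat M_N=\frac{1}{\Gamma(N)}\int_0^Tdt\,t^{N-1}\,Y_N(t)\,,\qquad
  \big\langle\hat M_N\big\rangle=\av{F\,\gamma_N(Tp)\,\frac{s_N}{p^N}}\,.\;}
\end{equation}
At fixed $\cC$ the average is a finite sum, so the relation holds for every
hard jet separately, also for $T=\infty$ if $p>0$.\footnote{The further
  average over $\cC$ is also harmless. Setting $F=1$ in each of the two
  terms of Eq.~(\ref{eq:Y}) gives
  $\av{|Y_N|}_\cC\le e^{-tp}(s_N+2\bar s_N)$, where $\bar s_N$ is the mean
  background contribution to $s_{N,\full}$ at fixed $\cC$. It is therefore
  enough that $(s_N+2\bar s_N)\gamma_N(Tp)/p^N$ have a finite mean.}

To measure $M_N[F]$, one sums $\hat M_N$ over the jet candidates and
divides by the number that pass the cut. Candidates that fail the cut must
be kept in the sum, because they may pass once particles have been moved.
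The average over $J$ can be replaced by a single random draw without
introducing any bias. Fake jets, with $p=0$, contribute zero to the mean of
$\hat M_N$ at finite $T$. They can be removed from the normalisation too,
by counting $F-Z(T)$, whose mean is $\av{F(1-e^{-Tp})}$.

Neither $\mu$ nor the fluctuation parameters $\sigma$ and $C_N$ appear in
Eq.~(\ref{eq:main}). The cut may involve a median estimate of $\rho$, a
noise-reduction algorithm or a neural network, as long as it is
re-evaluated on $E^J$. If its efficiency depends on the fragmentation, that
dependence remains part of the definition of the sample in
Eq.~(\ref{eq:target}), but it produces no error in $s_N$ or $p$.

The case $t=0$ is especially simple:
\begin{equation}
  \label{eq:t0}
  Y(0)=F(E)\sum_{i\in\text{jet}}h_i-\sum_{j\in\rf}\alpha_jh_j\,F(E^{\{j\}})\,.
\end{equation}
A reference particle is subtracted whenever the jet would have been
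accepted with that particle inside it. With $h_i=1$ this gives the
multiplicity $M_0$, and with $h_i$ the indicator of a momentum bin it gives
the hadron spectrum in the selected jets. It accounts exactly for the
correlation between the cut and the background yield, for which
Refs.~\cite{CMS,ATLAS} use simulated factors.

There is no other function of the observed event that has the same average
as $\hat M_N$ for every $\cC$. Indeed, the difference $d$ of two such
functions averages to zero. Given an event with $m$ reference particles,
choose the $\cC$ in which these are the only background particles in the
two regions and everything in the jet is hard. The average of $d$ is then
$d(E)/\mathcal N$, plus terms from events with fewer than $m$ reference
particles. Induction on $m$ gives $d=0$.

Two extensions follow directly from Eq.~(\ref{eq:identity}). Higher
derivatives with respect to the $x_i$ generate sums over pairs, triplets,
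etc.\ of hard particles. The same correction thus applies to energy
correlators normalised to the true $p_t$, and to moments of the track
momentum fractions studied in Ref.~\cite{Barata}. Secondly, the jet cone
may be chosen from a finite set by an algorithm that is sensitive to the
background. One includes in $F$ the condition that a given cone is chosen,
and sums over cones, each with a reference region free of hard particles.

\subsection{Clustered and Gaussian backgrounds}\label{sec:clusters}

Correlations within the background can be included if its distribution is
known and it is independent of the hard jet, for instance within a class of
centrality and event-plane angle. Let it consist of a Poisson ensemble of
clusters, with intensity $\nu(dk,dh)$. Here $k>0$ and $h$ are the total
contributions of a cluster to $p_\full$ and $s_{N,\full}$, and
$\int\nu\,(k+h)<\infty$. We add an independent Gaussian component, with
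variance $V$ in $q$ and covariance $C_N$ between $q$ and $Q_N$. After
subtraction of the means,
\begin{equation}
  \ell(t)\equiv\ln\av{e^{-tq}}=\frac{Vt^2}{2}+\int\nu\,(e^{-tk}-1+tk)\,.
\end{equation}
We take a selection $F=v(S_1)$, with efficiency $w(p)=\av{v(p+q)}$, and
keep $T$ finite.

The role of the moved particles is now played by a variable $X_t$, equal to
$Vt$ plus the total $k$ of an independent Poisson ensemble of intensity
$(1-e^{-tk})\,\nu$. For all $t'\ge0$,
\begin{equation}
  \ln\av{e^{-t'X_t}}=-Vtt'-\int\nu\,(1-e^{-tk})(1-e^{-t'k})
  =\ell(t)+\ell(t')-\ell(t+t')\,.
\end{equation}
If the distribution of $q$ is reweighted by $e^{-tq-\ell(t)}$, its Laplace
transform becomes $e^{\ell(t+t')-\ell(t)}$. Adding $X_t$ therefore brings
it back to the original $e^{\ell(t')}$. It follows that the non-negative
function
\begin{equation}
  \label{eq:g}
  g(S)=\frac1{\Gamma(N)}\int_0^Tdt\,t^{N-1}e^{-tS-\ell(t)}\av{v(S+X_t)}
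\end{equation}
satisfies $\av{g(p+q)}=w(p)\,\gamma_N(Tp)/p^N$.

For the numerator we use Gaussian integration by parts together with the
Mecke formula~\cite{LastPenrose}. The latter states that the mean of a sum
over the points of a Poisson process equals the integral, over the
intensity, of the mean of the summand with that point added. They give
\begin{equation}
  \av{Q_N\,g(S_1)}=C_N\av{g'(S_1)}+\int\nu\,h\,\av{g(S_1+k)-g(S_1)}\,.
\end{equation}
For $C_N\neq0$ this requires $g$ to be absolutely continuous, as it is for
smooth $v$ and in the example below. Consequently
\begin{equation}
  \label{eq:mainID}
  \hat M_N=S_N\,g(S_1)-C_N\,g'(S_1)-\int\nu\,h\,\big[g(S_1+k)-g(S_1)\big]
\end{equation}
has the average given in Eq.~(\ref{eq:main}), for any jet spectrum.

For a purely Gaussian background the last term is absent, and a sharp cut
gives
\begin{equation}
  g(S)=\frac1{\Gamma(N)}\int_0^Tdt\,t^{N-1}e^{-tS-Vt^2/2}\,
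  \Theta(S+Vt-p_\cut)\,.
\end{equation}
One may instead select a narrow bin at $S_1=S$. Let $f$ be the
\emph{measured} spectrum of $S_1$, and $\bar S_N$ the mean of $S_N$ at
given $S_1$. After an integration by parts, Eq.~(\ref{eq:mainID}) yields
\begin{equation}
  \label{eq:gauss}
  \av{\gamma_N(Tp)\frac{s_N}{p^N}}_{S_1=S}
  =\frac1{\Gamma(N)}\int_0^Tdt\,t^{N-1}e^{-tS+Vt^2/2}\,
  \frac{\big[f\bar S_N+C_Nf'\big](S-Vt)}{f(S)}\,.
\end{equation}
This is the all-order form of Eq.~(\ref{eq:old}). To see the connection,
take $f\propto e^{-S/\mu}$, so that the last factor becomes
$e^{t\bar q}\,[\bar S_N(S-Vt)-C_N/\mu]$. If one drops the term $Vt^2/2$ and
the shift in $\bar S_N$, neither of which is enhanced by $1/\mu$, the
integral at large $T$ is $(\bar S_N-C_N/\mu)/(S-\bar q)^N$. Its first-order
expansion is Eq.~(\ref{eq:old}). Keeping everything removes the bias in
Eq.~(\ref{eq:oldbias}).

\subsection{Dependence on the true jet $p_t$}\label{sec:truept}

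Let $H(p)$ be the true spectrum and $M_N(p)$ the mean moment of jets of
true momentum $p$. When the efficiency depends on the hard jet only through
$p$, as in section~\ref{sec:clusters},
\begin{equation}
  M_N[F]=\frac{\int dp\,H(p)\,w(p)\,M_N(p)}{\int dp\,H(p)\,w(p)}\,.
\end{equation}
The spectrum thus matters only through the scaling violations of $M_N(p)$.
These can be extracted without knowing $H$.

For simplicity take $T=\infty$ and a sample in which $p$ is bounded away
from zero. Integrating $Z(t)$ with the weight $t^{a-1}/\Gamma(a)$ measures
$\av{Fp^{-a}}$ for any $a>0$. Integrating $Y_N(t)$ with the weight
$t^{N+a-1}/\Gamma(N+a)$ measures $\av{Fs_Np^{-N-a}}$. A least-squares fit
of the true moments to $\sum_{a=0}^rm_ap^{-a}$ is the solution of
\begin{equation}
  \sum_{b=0}^r\av{Fp^{-a-b}}m_b=\av{Fs_Np^{-N-a}}\,,\qquad a=0,\dots,r\,,
\end{equation}
and every entry of this system has an unbiased estimate. At any order $r$,
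the fit therefore converges to the one that would be obtained if the true
$p$ and $s_N$ of each selected jet were known.

Even without a fit, one can assign $M_N[F]$ to the measured scale $\bar p$
defined by $1/\bar p=\av{F/p}/\av F$. The linear term in Taylor's theorem
then cancels, leaving
\begin{equation}
  \big|M_N[F]-M_N(\bar p)\big|\le
  \frac12\,\mathrm{Var}_F(1/p)\,\sup_p\left|\frac{d^2M_N}{d(1/p)^2}\right|,
\end{equation}
where the variance over the selected jets is measurable in the same way.

\section{Statistical precision}\label{sec:stat}

An exact correction is useful only if it does not amplify the statistical
errors too much. Here moments and distributions in $z$ behave very
differently.

\subsection{$N$-space}\label{sec:Nspace}

Consider the in-situ correction for a fixed hard jet. We take a Poisson
background with intensity $\nu$ in the jet and $\nu/\alpha$ in the
reference region, with constant $\alpha\le1$, so that $\rho A=\int\nu\,k$
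and $\sigma^2A=\int\nu\,k^2$. Let $S=p_\full-\alpha\,p_\rf$ be the momentum
subtracted using the total $p_t$ of the reference region, and suppose that
$F$ vanishes for $S<p_\cut$. For a parameter $\kappa\ge0$ we define
\begin{equation}
  \Delta(t)=\int\nu\,u^2\,,\quad
  \psi(\kappa)=\ln\av{e^{\kappa(S-p)}},\quad
  a_\kappa=\int\nu\,h\,e^{\kappa k}\,,\quad
  b_\kappa=\int\nu\,h^2e^{\kappa k}\,.
\end{equation}
We shall show that
\begin{equation}
  \label{eq:varbound}
  \big\langle\hat M_N^2\big\rangle\le G_N^2\;
  e^{-\kappa(p_\cut-p)+(1+\alpha)\psi(\kappa)}\;
  \frac{(s_N+a_\kappa)^2+a_\kappa^2+(1+\alpha)b_\kappa}{p^{2N}}\,,
\end{equation}
where
\begin{equation}
  G_N=\frac{p^N}{\Gamma(N)}\int_0^Tdt\,t^{N-1}
  e^{-tp+(1+\alpha)\Delta(t)/2}\,.
\end{equation}
For $\kappa=0$ the bound holds for any $F$ whatsoever.

It is enough to treat a single draw of $J$, since averaging over $J$ can
only lower the second moment. Write $S^J$ for the value of $S$ in $E^J$.
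Moving one more particle raises it by $(1+\alpha)k_j$, and
$F\le e^{\kappa(S-p_\cut)/2}$ in every event. As Eq.~(\ref{eq:Y}) is a
difference of two non-negative terms,
\begin{equation}
  \label{eq:Ysq}
  Y_N^2\le W^2e^{\kappa(S^J-p_\cut)}\big(s_{N,\full}^2+B^2\big)\,,\qquad
  B=\sum_{j\in J}\beta_j+\sum_{j\in\rf\setminus J}\beta_j\,
  e^{\kappa(1+\alpha)k_j/2}\,.
\end{equation}

The background in the jet, the drawn reference particles and the undrawn
ones are independent Poisson processes. Their intensities are $\nu$,
$\nu u/(1+\alpha u)$ and $\nu/[\alpha(1+\alpha u)]$. The weight
$W^2e^{\kappa S^J}$ is $e^{(\kappa-2t)p}$ times one factor for each
particle. It therefore leaves them independent and Poisson, with the new
intensities
\begin{equation}
  \nu_1=\nu\,(1-u)^2e^{\kappa k}\,,\qquad
  \nu_2=\nu\,u(1+\alpha u)\,e^{\kappa k}\,,\qquad
  \nu_3=\frac{\nu}{\alpha}\,(1+\alpha u)\,e^{-\alpha\kappa k}\,,
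\end{equation}
and produces a normalisation $e^\Omega$, where $\Omega$ is the change in
the total intensity. With $\phi(x)=e^x-1-x\ge0$,
\begin{align}
  \Omega=\int\nu\,\Big\{&(1+\alpha)u^2-(1+\alpha)\,\kappa k\,u(1-u)
  \nonumber\\
  &+\big[1-u+(1+\alpha)u^2\big]\phi(\kappa k)
  +\frac{1+\alpha u}{\alpha}\,\phi(-\alpha\kappa k)\Big\}\,.
\end{align}
The second term is not positive. Both $1-u+(1+\alpha)u^2$ and $1+\alpha u$
are at most $1+\alpha$, while
$\psi=\int\nu\,[\phi(\kappa k)+\phi(-\alpha\kappa k)/\alpha]$. Hence
$\Omega\le(1+\alpha)(\Delta+\psi)$.

With the new intensities, $s_{N,\full}$ has mean at most $s_N+a_\kappa$ and
variance at most $b_\kappa$. For $B$ one finds
\begin{align}
  \av B&=\int\nu\,h(1-u)\big[\alpha u\,e^{\kappa k}
  +e^{(1-\alpha)\kappa k/2}\big]\le a_\kappa\,,\\
  \mathrm{Var}(B)&=\alpha\int\nu\,h^2(1-u)^2e^{\kappa k}\le\alpha\,b_\kappa\,,
\end{align}
where we have used $(1-u)(1+\alpha u)\le1$. Inserting these results in
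Eq.~(\ref{eq:Ysq}) bounds $\av{Y_N^2}$ at each $t$. Minkowski's inequality
for the integral over $t$ then gives Eq.~(\ref{eq:varbound}).

The factor $G_N$ measures the cost of correcting the denominator. We have
$u\le tk$, and the Cauchy--Schwarz inequality applied to
$u=\int_0^{tk}e^{-y}dy$ gives $u^2\le tk/2$. Thus
$\Delta\le\min(\sigma^2A\,t^2,\rho A\,t/2)$, and
\begin{equation}
  \label{eq:Gbound}
  G_N\le e^{(1+\alpha)\sigma^2A\,T^2/2}\,,\qquad\quad
  G_N\le\left(1-\frac{(1+\alpha)\rho A}{4p}\right)^{-N}.
\end{equation}
The second bound holds for any $T$, including $T=\infty$, provided that
$4p>(1+\alpha)\rho A$. Neither involves the number of background particles
or the sharpness of the cut. At large $p$ and $Tp$, the leading correction
to $G_N=1$ is $(1+\alpha)N(N+1)\sigma^2A/2p^2$. For $p=100\GeV$,
$\alpha=1/4$ and the parameters of section~\ref{sec:first}, this is $0.06$
for $N=2$ and $0.4$ for $N=6$.

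The exponential in Eq.~(\ref{eq:varbound}) controls the many candidates
that lie far below the cut: it overcomes a spectrum $e^{-p/\mu}$ as soon as
one can take $\kappa>1/\mu$. The terms in $a_\kappa$ are conservative,
because we ignored the cancellation in Eq.~(\ref{eq:Y}). For $F=1$ and
$t=0$, for example, the variance of $Y_N$ is just $(1+\alpha)b_0$, as for
plain subtraction. Whenever the bound is integrable over the sample, the
error on $M_N[F]$ from $n$ independent candidates falls as $n^{-1/2}$, and
it can be estimated from the observed spread of $\hat M_N$ and $F$.

\subsection{$z$-space}\label{sec:zspace}

A bin in $z=k/p$ is not a positive superposition of exponentials in $p$, so
the method does not apply to it. We now show that no other method can
achieve the same precision without further assumptions about the jets. The
argument is the two-point method~\cite{Tsybakov}, and the logarithmic
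outcome resembles that of Gaussian deconvolution~\cite{Fan}. Here, however,
the observer is given every individual particle, which in principle could
help.

Take a known Poisson background with mean multiplicity $\lambda$ and
spectrum $\nu=\lambda e^{-k/\bar k}dk/\bar k$, and apply no cut. Each hard
jet contains one identified hadron of momentum $k_0$, whose FF we want. It
also contains soft hadrons that look like the background and are Poisson
distributed with intensity $\eta\nu$, $0<\eta\le1$. If their total momentum
is $y$, then $z=k_0/(k_0+y)$. From this ensemble we form two others by
applying the weights
\begin{equation}
  1\pm\sin(\omega y+\varphi)\,,
\end{equation}
with $\varphi$ chosen so that the sine has zero mean. Averages below refer
to the unweighted ensemble. We put $\vartheta=\eta/(1+\eta)$ and consider
$n\ge2$ jets, with
\begin{equation}
  \label{eq:range}
  L\equiv\ln(8n)\le\vartheta\lambda\,,\qquad
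  \omega^2\bar k^2=\frac{L}{\vartheta\lambda}\le1\,.
\end{equation}

First, the two ensembles cannot be told apart reliably. In the unweighted
ensemble each observed soft particle belongs to the hard jet independently
with probability $\vartheta$. The distributions of the observed particles
are therefore reweighted by $1\pm\chi$, with
$\chi=\mathrm{Im}\,e^{i\varphi}\prod_i(1-\vartheta+\vartheta e^{i\omega k_i})$.
The Poisson average of the squared modulus of the product gives
\begin{equation}
  \av{\chi^2}\le\exp\Big[-2\vartheta\int\nu\,(1-\cos\omega k)\Big]
  =\exp\Big[-\frac{2\vartheta\lambda\,\omega^2\bar k^2}{1+\omega^2\bar k^2}\Big]
  \le\frac1{8n}\,.
\end{equation}
The overlap $\int\sqrt{dP_+dP_-}$ of the two $n$-jet distributions is
$\langle\sqrt{1-\chi^2}\rangle^n\ge(1-1/8n)^n\ge7/8$. Their total variation
distance is then at most $\sqrt{1-(7/8)^2}<1/2$, so any test between them
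fails with probability above $1/4$ for at least one of them.

Secondly, their cumulative FFs differ. The fractions of jets with $y\le
y_0$ differ by $2c(y_0)$, where
$c(y_0)=\av{\sin(\omega y+\varphi)\,\Theta(y\le y_0)}$. Let
$c_*=\sup|c|$. An interval of $y$ on which the sine keeps its sign
contributes at most $2c_*$ to $\av{|\sin(\omega y+\varphi)|}$. The variance
of $y$ is $\tau^2=2\eta\lambda\bar k^2$, so that $\tau\omega\le2\sqrt L$.
The window $|y-\av y|<2\tau$ splits into at most
$4\tau\omega/\pi+2<3.75\sqrt L$ such intervals, since $L\ge\ln16$. On the
other hand,
\begin{equation}
  \big|\av{e^{2i\omega y}}\big|
  =\exp\Big[-\frac{4\eta\lambda\,\omega^2\bar k^2}{1+4\omega^2\bar k^2}\Big]
  \le e^{-4L/5}<\frac18\,,
\end{equation}
so $\av{\sin^2(\omega y+\varphi)}>7/16$. By Chebyshev's inequality, at most
$1/4$ of this comes from outside the window. The window thus contributes
more than $3/16$ to $\av{|\sin(\omega y+\varphi)|}$, and
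$c_*>1/(40\sqrt L)$.

It follows that there is a value $z_0$ for which \emph{every} estimate of
the fraction of jets with $z\ge z_0$ has
\begin{equation}
  \label{eq:lower}
  \text{error}\ge\frac{1}{40\sqrt{\ln(8n)}}
\end{equation}
with probability at least $1/4$, in one of the two ensembles. A better
estimate would provide a test between them.

For the moments of the same hadron, $a_0=b_0=0$. If $k_0\ge\rho A$,
Eqs.~(\ref{eq:varbound}) and (\ref{eq:Gbound}) with $\kappa=0$ and
$T=\infty$ give, in both ensembles and for any $\lambda$,
\begin{equation}
  \text{r.m.s.\ error on }M_N\le\frac{2^N}{\sqrt n}\,.
\end{equation}
The constants have not been optimised, and the comparison concerns the
scaling with $n$ in the range~(\ref{eq:range}), which grows exponentially
with the soft multiplicity. Unfolding escapes Eq.~(\ref{eq:lower}) by
excluding oscillating distributions through its prior or regularisation.
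For moments no such input is needed.

\section{Conclusions}\label{sec:ccl}

We have replaced the first-order fluctuation correction for jet
fragmentation function moments by an exact one. It makes no use of the jet
spectrum, of a fragmentation model or of a Gaussian approximation, and it
applies to any cut on the contaminated event. For independent emission it
requires only the particles of a reference region and the ratio of the
background densities. Its variance obeys an explicit bound that is
insensitive to the sharpness of the cut. The lower bound in $z$ space gives
a precise meaning to the suggestion of Ref.~\cite{CQSS} that moments are
the easier quantities to correct.

The result has limits. It gives the true moments of the selected jets, and
fits to their dependence on the true $p_t$, but it does not impose a sharp
cut on the true $p_t$. The in-situ form neglects clustering in the
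background and hard particles in the reference region, while the form that
includes clustering needs the background distribution as input. Detector
effects on the hard jet remain to be corrected separately. Assessing these
effects, and comparing the overall uncertainty with that of unfolding, will
require a study with simulated events or data.

\begin{thebibliography}{99}

\bibitem{subtraction}
M.~Cacciari and G.~P.~Salam, Phys.\ Lett.\ B {\bf 659} (2008) 119
[arXiv:0707.1378].

\bibitem{CQSS}
M.~Cacciari, P.~Quiroga-Arias, G.~P.~Salam and G.~Soyez,
Eur.\ Phys.\ J.\ C {\bf 73} (2013) 2319 [arXiv:1209.6086].

\bibitem{Soyez}
G.~Soyez, Phys.\ Rept.\ {\bf 803} (2019) 1 [arXiv:1801.09721].

\bibitem{Haake}
R.~Haake and C.~Loizides, Phys.\ Rev.\ C {\bf 99} (2019) 064904
[arXiv:1810.06324].

\bibitem{Mengel}
T.~Mengel {\it et al.}, ``Interpretable machine learning methods applied to
jet background subtraction in heavy ion collisions,'' arXiv:2303.08275.

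\bibitem{CMS}
CMS Collaboration, Phys.\ Rev.\ C {\bf 90} (2014) 024908 [arXiv:1406.0932].

\bibitem{ATLAS}
ATLAS Collaboration, Phys.\ Rev.\ C {\bf 98} (2018) 024908
[arXiv:1805.05424].

\bibitem{DAgostini}
G.~D'Agostini, Nucl.\ Instrum.\ Meth.\ A {\bf 362} (1995) 487.

\bibitem{OmniFold}
A.~Andreassen, P.~T.~Komiske, E.~M.~Metodiev, B.~Nachman and J.~Thaler,
Phys.\ Rev.\ Lett.\ {\bf 124} (2020) 182001 [arXiv:1911.09107].

\bibitem{MomentUnfolding}
K.~Desai, B.~Nachman and J.~Thaler, ``Moment Unfolding,'' arXiv:2407.11284.

\bibitem{Chien}
Y.-T.~Chien, D.~Kang, K.~Lee and Y.~Makris, ``Subtracted cumulants:
mitigating large background in jet substructure,'' arXiv:1812.06977.

\bibitem{Robbins}
H.~Robbins, ``An empirical Bayes approach to statistics,'' Proc.\ Third
Berkeley Symp.\ on Math.\ Statist.\ and Prob., Vol.~1 (1956) 157.

\bibitem{Efron}
B.~Efron, ``Tweedie's formula and selection bias,''
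J.\ Amer.\ Statist.\ Assoc.\ {\bf 106} (2011) 1602.

\bibitem{Raphan}
M.~Raphan and E.~P.~Simoncelli, ``Least squares estimation without priors
or supervision,'' Neural Comput.\ {\bf 23} (2011) 374.

\bibitem{Torres}
S.~Torres, ``Tweedie Calculus,'' arXiv:2604.14486.

\bibitem{LastPenrose}
G.~Last and M.~Penrose, {\it Lectures on the Poisson Process},
Cambridge University Press (2017).

\bibitem{Steutel}
F.~W.~Steutel and K.~van Harn, {\it Infinite Divisibility of Probability
Distributions on the Real Line}, Marcel Dekker (2004).

\bibitem{ALICE}
ALICE Collaboration, JHEP {\bf 03} (2012) 053 [arXiv:1201.2423].

\bibitem{Barata}
J.~Barata, Y.~Go and D.~Pablos, ``Mapping jet substructure in heavy-ion
collisions with track functions,'' arXiv:2606.23971.

\bibitem{Tsybakov}
A.~B.~Tsybakov, {\it Introduction to Nonparametric Estimation},
Springer (2009).

\bibitem{Fan}
J.~Fan, ``On the optimal rates of convergence for nonparametric
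deconvolution problems,'' Ann.\ Statist.\ {\bf 19} (1991) 1257.

\end{thebibliography}

\end{document}
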